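\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}^1}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\OOO}{{\mathscr O}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
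\newcommand{\card}{\operatorname{Card}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ra}{\rightarrow}

\title[Superpolynomial regulators]{Superpolynomial regulators\\
of real quadratic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every global function field, with any chosen place at
infinity, has infinitely many real quadratic extensions whose regulator
is at least $\exp(c\,g^{1/4})$, where $g$ is the genus. In
characteristic $2$ we obtain $\exp(c\,g^{1/2})$. Over a fixed finite
field of odd order, this gives explicit squarefree polynomials $D$ for
which the period of the continued fraction of $\sqrt D$, and the degree
of the least solution of Pell's equation, exceed every power of
$\deg D$. The main tool is the equidistribution of Frobenius elements in
an extension of a Kloosterman sheaf modulo $\ell$, used for many primes
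$\ell$ on a single hyperelliptic curve.

\vskip 0.5\baselineskip
\noindent{\sc R\'esum\'e. }{\bf R\'egulateurs superpolynomiaux de corps
de fonctions quadratiques r\'eels. }
Tout corps de fonctions global, muni d'une place \`a l'infini, admet une
infinit\'e d'extensions quadratiques r\'eelles de genre $g$ dont le
r\'egulateur est au moins $\exp(c\,g^{1/4})$, et m\^eme
$\exp(c\,g^{1/2})$ en caract\'eristique $2$.
\end{abstract}

\maketitle

\section*{Version fran\c{c}aise abr\'eg\'ee}

Fixons un corps de fonctions $K$ sur $\FF_q$ et une place $v$ de $K$. Le
r\'egulateur d'une extension quadratique $L$ de $K$ dans laquelle $v$ se
d\'ecompose est l'ordre, dans le groupe des classes de diviseurs, de la
diff\'erence des deux places au-dessus de $v$. La conjecture de Gauss
pr\'edit qu'il peut \^etre exponentiel en le genre $g$ de $L$. \`A notre
connaissance, seules des minorations polynomiales \'etaient connues.
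Nous obtenons $\exp(c\,g^{1/4})$ pour une infinit\'e de $L$, et
$\exp(c\,g^{1/2})$ en caract\'eristique $2$ (th\'eor\`eme
\ref{theo:main}).

En caract\'eristique impaire $p$, nous montrons que si $Q$ est une
puissance de $p$, le r\'egulateur de
$\FF_q(t)\big(\sqrt{t^{2Q}-(t^{Q-1}-1)^2}\,\big)$ est divisible par tout
nombre premier $\ell\equiv 1\bmod p$ tel que $9\ell^4<Q$. En effet, la
cohomologie de la courbe correspondante contient toutes les fibres sur
$\FF_Q^\times$ d'un faisceau de Kloosterman, et un calcul de monodromie
modulo $\ell$ fournit, pour chaque $\ell$, une fibre qui impose cette
divisibilit\'e. En caract\'eristique $2$, nous comptons des diviseurs
r\'eduits sur une courbe supersinguli\`ere.

\section{Regulators of real quadratic extensions of function fields}
\label{sec:results}

Our starting point is Gauss's conjecture that infinitely many real
quadratic fields have class number one. It requires regulators of size
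$D^{1/2-o(1)}$, where $D$ is the discriminant. What can be proved is much
less. Yamamoto \cite{Yam} found infinitely many fields with regulator
$\gg(\log D)^3$ (see also \cite{HK,JLW}), and it is not known whether
regulators can exceed every power of $\log D$. The aim of this note is to
show that they do over every global function field.

\medskip
Let $K$ be a function field in one variable with finite constant field
$\FF_q$ of characteristic $p$. Let $v$ be a place of $K$, $K_v$ the
completion, and $R_v$ the ring of elements of $K$ that are regular away
from $v$. An extension $L$ of $K$ is {\it real quadratic} if it is
separable of degree $2$, has constant field $\FF_q$, and $v$ splits in
$L$ into two places $w^+,w^-$. The integral closure $\OOO_L$ of $R_v$ in
$L$ then has unit group $\FF_q^\times\,\varepsilon^\ZZ$ for some
non-constant $\varepsilon$, and the {\it regulator} of $L$ is
$$
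\Reg(L)=|w^+(\varepsilon)|
=\text{the order of the divisor class of } w^+-w^-\;.
$$
The genus $g_L$ of $L$ plays the role of $\log D$. The class number of
$\OOO_L$ is $h_L\deg v/\Reg(L)$, where the divisor class number $h_L$ is
exponentially large in $g_L$ (see \cite[Chap.~14]{Ros}).

The analogue of Gauss's conjecture for a fixed $q$ is open (see
\cite{LV,AB}). The known families with controlled regulator resemble those
over $\QQ$. For example, the curves of Flynn \cite{Fly} and the
``creepers'' studied by Patterson \cite{Pat} have regulator quadratic in
the genus; see also \cite{WZ}. To our knowledge, no lower bound beyond a
fixed power of $g_L$ was known for any $(K,v)$.

\medskip
\begin{theorem}\label{theo:main}
For every $(K,v)$ there exist $c>0$ and real quadratic extensions $L$ of
$K$ of arbitrarily large genus such that
$$
\Reg(L)\geq\exp\big(c\,g_L^{1/4}\big)\ \text{ if } p\neq 2\,,\qquad
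\Reg(L)\geq\exp\big(c\,g_L^{1/2}\big)\ \text{ if } p=2\,.
$$
\end{theorem}

\medskip
The fields are explicit. In the next three statements, $K=\FF_q(t)$ and
$v$ is the pole of $t$. In odd characteristic, the regulator is large
because it has many prime factors.

\medskip
\begin{theorem}\label{theo:odd}
Assume that $p$ is odd, and let $Q=p^r$ with $r\geq 1$. The polynomial
$$
D_Q=t^{2Q}-(t^{Q-1}-1)^2
$$
is squarefree, and $L=K(\sqrt{D_Q}\,)$ is real quadratic of genus $Q-1$.
Its regulator is divisible by every prime $\ell\equiv 1\bmod p$ such that
$9\,\ell^4<Q$. In particular, as $r\ra+\infty$,
$$
\log\Reg(L)\geq\frac{1+o(1)}{\sqrt3\,(p-1)}\;Q^{1/4}\;.
$$
\end{theorem}

\medskip
Recall that an irreducible polynomial of degree $k$ over $\FF_2$ is {\it
primitive} if its roots generate $\FF_{2^k}^\times$. Such polynomials
exist in every degree.

\medskip
\begin{theorem}\label{theo:two}
Assume that $p=2$. Let $k$ be an odd prime, let $\sum_{i=0}^k m_iT^i$ be
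a primitive polynomial of degree $k$ over $\FF_2$, and let
$A(x)=\sum_{i=0}^k m_{k-i}\,x^{2^i}$. The extension $L=K(y)$ defined by
$$
y^2+y=A(1/t)^{2^{k+1}+1}
$$
is real quadratic of genus $g_L=4^k$, and
$\Reg(L)\geq 2^{\sqrt{g_L}}$.
\end{theorem}

\medskip
The regulator also measures the length of the closed geodesic attached to
a quadratic irrational. Broise-Alamichel, Parkkonen and Paulin
\cite[Th\'eor\`eme 1.2]{BPP} proved that the orbit of a quadratic
irrational under the modular group equidistributes in $K_v$, with a
density proportional to this length. Hence the last assertion below shows
that this density can be superpolynomial in the degree of a squarefree
discriminant.

\medskip
\begin{corollary}\label{coro:pell}
For every odd $q$ there exist $c>0$ and monic squarefree polynomials
$D\in\FF_q[t]$ of arbitrarily large even degree $n$ for which each of the
following is at least $\exp(c\,n^{1/4})$:
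\begin{enumerate}
\item the degree of $X$, for every solution in $\FF_q[t]$ of
  $X^2-DY^2\in\FF_q^\times$ with $Y\neq0$;
\item the period of the continued fraction of $\sqrt D$;
\item the least positive translation length, on the Bruhat-Tits tree of
  $(\PGL_2,K_v)$, of an element of $\GL_2(\FF_q[t])$ fixing $\sqrt D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $D=D_Q$, so that $\OOO_L=\FF_q[t][\sqrt D\,]$. In (1), the element
$X+Y\sqrt D$ is a non-constant unit, so $\deg X$ is a positive multiple
of $\Reg(L)$. The partial quotients of $\sqrt D$ have degree at most
$n/2$, and the convergent $X/Y$ at the end of a period solves the
equation in (1) (see \cite{Art}). Hence the period is at least
$2\Reg(L)/n$. Finally, the eigenvalues of a matrix in $\GL_2(\FF_q[t])$
fixing $\sqrt D$ are two conjugate units of $\OOO_L$, so its translation
length is a multiple of $2\Reg(L)$.
\end{proof}

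These bounds remain far from the exponential size that Gauss's conjecture
requires, and our methods do not apply to number fields. We prove Theorem
\ref{theo:odd} in Section \ref{sec:kloos} and Theorem \ref{theo:two} in
Section \ref{sec:super}, and we deduce Theorem \ref{theo:main} from them
in Section \ref{sec:base}. Since the order of a divisor class does not
change under extension of the constants, we may choose the finite
constant field freely in the first two proofs.

\section{Equidistribution of Frobenius elements in a Kloosterman family}
\label{sec:kloos}

This section contains the geometric tool behind Theorem \ref{theo:odd}.
Pulling a curve back by $x\mapsto x^Q-x$ puts into its cohomology a whole
family of Frobenius modules, indexed by $\FF_Q$. This decomposition by
additive characters is classical. We use it to turn equidistribution over
the large field $\FF_Q$ into information on one divisor class of one
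curve over $\FF_p$.

The rank $2$ sheaf $\E$ below is a pull-back of a Kloosterman sheaf, up to
a twist. The monodromy of such sheaves was determined by Katz, and modulo
large $\ell$ by Gabber and Perret-Gentil \cite{Kat,PG}. We also need an
extension of $\E$, and we give a complete proof, using Katz's methods.
Detecting the position of a point by a Kummer extension and Chebotarev's
theorem is a standard idea in problems of Lang-Trotter type; see for
instance \cite{HV}.

\medskip
Let $p$ be odd, let $\ell\equiv1\bmod p$ be a prime, and let
$\Lambda=\FF_\ell$. Fix a non-trivial character
$\psi:\FF_p\ra\Lambda^\times$. We denote by $\LL_{\psi(h)}$ and
$\LL_{\chi(h)}$ the rank one sheaves of $\Lambda$-modules attached to the
covers $z^p-z=h$ and $y^2=h$. On the line with coordinate $\lambda$, we
write $\LL_a=\LL_{\psi(a\lambda)}$ for $a\in\overline{\FF}_p$. Cohomology
is taken over $\overline{\FF}_p$ unless otherwise stated. We use the
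following facts, for a lisse sheaf $\F$ with coefficients in $\Lambda$ or
$\QQ_\ell$ on a smooth connected affine curve $X$ (see
\cite[Chap.~1, 2]{Kat}).

\begin{itemize}
\item We have $H^0_c(X,\F)=0$, and $H^2_c(X,\F)\neq0$ if and only if $\F$
  has a non-zero geometrically constant quotient.
\item The Grothendieck-Ogg-Shafarevich formula holds:
  $\chi_c(X,\F)=\operatorname{rank}(\F)\,\chi_c(X)-\sum_x\Sw_x(\F)$,
  where $x$ ranges over the points at infinity of $X$.
\item The Swan conductor $\Sw_x$ is a non-negative integer, additive in
  exact sequences, and equal to the sum of the breaks at $x$. Let
  $I^{(b)}$, for $b>0$, be the upper ramification groups at $x$. All
  breaks are at most $b$ if and only if $I^{(b')}$ acts trivially for all
  $b'>b$. All breaks are at least $b$ if and only if $I^{(b)}$ fixes no
  non-zero vector. For $a\neq0$, the sheaf $\LL_a$ has break $1$ at
  $\infty$, and $H_c^*(\A,\LL_a)=0$.
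\end{itemize}

Let $U=\A-\{1,-1\}$ and $U'=U-\{0\}$, with coordinate $u$, over $\FF_p$.
On $\A\times U$, with coordinates $(\lambda,u)$, let
$$
\M=\LL_{\chi(1-u^2)}\otimes\LL_{\psi(\lambda u)}\;.
$$
With $\pi:\A\times U\ra\A$ and $\pi':\A\times U'\ra\A$ the projections,
define
$$
\E=R^1\pi_!\,\M\,,\qquad \G=R^1\pi'_!\,\M\;.
$$
Each restriction $\M_\lambda$ of $\M$ to a fibre is ramified at $u=1$, so
the other direct images vanish. It is tame at $u=\pm1$, and its Swan
conductor at $u=\infty$ is $1$ if $\lambda\neq0$ and $0$ if $\lambda=0$.
Hence $\dim\E_\lambda=2$ for $\lambda\neq0$, and $\dim\E_0=1$. Since these
Swan conductors are constant for $\lambda\neq0$, Deligne's semicontinuity
theorem \cite[2.1.2]{Lau} shows that $\E$ and $\G$ are lisse on $\Gm$. The
restriction of $\M$ to $u=0$ is constant over $\FF_p$, so excision gives
an exact sequence of sheaves over $\FF_p$
\begin{equation}\label{eq:ext}
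0\ra\Lambda\ra\G\ra\E\ra0\;.
\end{equation}

For $\lambda\in\FF_Q^\times$, let $n_\E(\lambda)$ be the number of
non-zero vectors of $\E_\lambda$ fixed by the Frobenius of $\FF_Q$. Let
$n_\G(\lambda)$ be the number of fixed vectors of $\G_\lambda$ outside the
line $\Lambda$. The equidistribution statement we need is the following.

\medskip
\begin{theorem}\label{theo:equid}
For every power $Q$ of $p$, we have
$$
\Big|\sum_{\lambda\in\FF_Q^\times}n_\E(\lambda)-Q\Big|\leq\ell^2\sqrt Q
\qquad\text{and}\qquad
\Big|\sum_{\lambda\in\FF_Q^\times}n_\G(\lambda)-Q\Big|\leq\ell^3\sqrt Q\;.
$$
In particular, if $9\,\ell^4<Q$, there exist $\lambda\in\FF_Q^\times$ and
a Frobenius-fixed vector of $\E_\lambda$ that has no Frobenius-fixed lift
in $\G_\lambda$.
\end{theorem}

\medskip
The proof rests on a form of Fourier inversion.

\begin{lemma}\label{lem:fourier}
Let $a\in\overline{\FF}_p$. The group $H^i_c(\A,\E\otimes\LL_a)$ has
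dimension $1$ if $i=1$ and $a\neq\pm1$, and vanishes otherwise. Moreover
$H^*_c(\A,\G)=0$. Consequently, none of the sheaves $\G$ and
$\E\otimes\LL_a$ has a non-zero geometrically constant quotient on $\Gm$,
and
\begin{equation}\label{eq:swan}
\Sw_0(\E)+\Sw_\infty(\E\otimes\LL_a)=
\begin{cases}2&\text{if } a\neq\pm1\,,\\ 1&\text{if } a=\pm1\,.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By the Leray spectral sequence and the projection formula,
$$
H^i_c(\A,\E\otimes\LL_a)=
H^{i+1}_c\big(\A\times U,\;\LL_{\chi(1-u^2)}\otimes
\LL_{\psi(\lambda(u+a))}\big)\;.
$$
We compute the right hand side by projecting to $U$. The cohomology of the
fibre over $u$ vanishes if $u\neq-a$. If $u=-a$, it is one-dimensional and
lies in degree $2$. This proves the first claim. The same computation with
$U'$ and $a=0$ proves the second one, because $0\notin U'$. The claim on
quotients follows since $H^2_c$ is unchanged by removing a point. Finally,
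as $\chi_c(\Gm)=0$ and $\dim\E_0=1$, we have
$$
\chi_c(\A,\E\otimes\LL_a)=1-\Sw_0(\E)-\Sw_\infty(\E\otimes\LL_a)\;,
$$
which gives \eqref{eq:swan}.
\end{proof}

Let $E$ and $G$ be the geometric generic fibres of $\E$ and $\G$, and let
$\Ga\subset\GL(G)$ be the geometric monodromy group of $\G$ on $\Gm$. It
acts trivially on the line $\Lambda\subset G$, and it acts on
$E=G/\Lambda$.

\begin{proposition}\label{prop:mono}
The sheaves $\E$ and $\G$ are tame at $0$, and their breaks at $\infty$
are at most $1$. The group $\Ga$ consists of all elements of $\SL(G)$ that
fix the line $\Lambda$ pointwise. In particular, it acts transitively on
$E-\{0\}$ and on $G-\Lambda$.
\end{proposition}

\begin{proof}
{\it Step 1: ramification.} The $\LL_a$ restrict to pairwise distinct
characters of the group $I^{(1)}$ at $\infty$. Hence, for all but at most
two values of $a$, this group fixes no non-zero vector in
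$\E\otimes\LL_a$. Choose such an $a\neq\pm1$. Both breaks of
$\E\otimes\LL_a$ are at least $1$, so \eqref{eq:swan} forces them to be
equal to $1$ and forces $\Sw_0(\E)=0$. For $b>1$, the group $I^{(b)}$ acts
trivially on $\E\otimes\LL_a$ and on $\LL_a$, hence on $\E$. The wild
inertia groups are pro-$p$ and therefore act semisimply on $G$. By
\eqref{eq:ext}, the same conclusions hold for $\G$.

\smallskip
{\it Step 2: $\Ga$ acts on $E$ with determinant $1$.} Let $Y$ be the
Galois cover of $\Gm\times U$ defined by $y^2=1-u^2$ and
$z^p-z=\lambda u$. Its group $\Delta$ is cyclic of order $2p$, and the
fibres $Y_\lambda$ are geometrically connected curves. The space
$\E_\lambda$ is the isotypic part of $H^1_c(Y_\lambda,\Lambda)$ for a
faithful character $\eta$ of $\Delta$. The involution
$\sigma:(u,y,z)\mapsto(-u,y,-z)$ acts on $\Delta$ by inversion, so
$\sigma^*$ exchanges the isotypic parts of $\eta$ and $\eta^{-1}$. The cup
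product and the trace map define a morphism of sheaves on $\Gm$
$$
\beta:\E\otimes\E\ra\Lambda(-1)\,,\qquad
\beta(\theta,\theta')=\theta\cup\sigma^*\theta'\;.
$$
It is alternating, since $\ell$ is odd and
$\theta'\cup\sigma^*\theta=\sigma^*\theta'\cup\theta
=-\,\theta\cup\sigma^*\theta'$. Every point at infinity of $Y_\lambda$ has
a non-trivial stabiliser in $\Delta$. So the isotypic parts of
$\eta^{\pm1}$ coincide with those in the $H^1$ of the smooth
compactification of $Y_\lambda$, and $\beta$ is non-degenerate by
Poincar\'e duality. As $\dim E=2$, the claim follows.

\smallskip
{\it Step 3: the inertia group $I_0$ at $0$ acts on $E$ by unipotent
elements, not all trivial.} The specialisation map $\E_0\ra E^{I_0}$ is
injective, because its kernel is contained in $H^0_c(\A,\E)=0$. Hence
$I_0$ fixes a non-zero vector, and it acts unipotently by Step 2. Suppose
that it acts trivially. Then $\E|_{\Gm}$ extends to a lisse sheaf $\E'$ on
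$\A$, and by \eqref{eq:swan} we have
$\chi_c(\A,\E'\otimes\LL_1)=2-1>0$. Thus $H^2_c(\A,\E'\otimes\LL_1)\neq0$,
which contradicts Lemma \ref{lem:fourier}.

\smallskip
{\it Step 4: $\Ga$ acts on $E$ through all of $\SL(E)$.} Suppose that $\E$
has a rank one lisse quotient $\N$ on $\Gm$ over $\overline{\FF}_p$. By
Step 2 the kernel is the dual of $\N$, and by Step 3 the sheaf $\N$ is
unramified at $0$. Formula \eqref{eq:swan} with $a=1$ gives
$$
\Sw_\infty(\N\otimes\LL_1)+\Sw_\infty(\N\otimes\LL_{-1})=1\;.
$$
So, for one choice of sign, $\N\otimes\LL_{\pm1}$ is lisse on $\A$ and
tame at $\infty$, hence constant. This contradicts Lemma
\ref{lem:fourier}. Therefore $E$ is irreducible. By Step 3, the image of
$\Ga$ in $\SL(E)$ contains a transvection, and by irreducibility it
contains a second one with a different fixed line. Since $\Lambda$ is a
prime field, two such transvections generate $\SL(E)$.

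\smallskip
{\it Step 5: the extension.} The kernel of $\Ga\ra\SL(E)$ is a subgroup of
$\Hom(E,\Lambda)$ stable under $\SL(E)$. It is thus either trivial or the
whole group. If it were trivial, the element of $\Ga$ above $-1$ would be
a central involution, and its eigenspace for $-1$ would be a $\Ga$-stable
complement to $\Lambda$ in $G$. Then $\G$ would have a constant quotient,
contrary to Lemma \ref{lem:fourier}. The kernel is therefore
$\Hom(E,\Lambda)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:equid}]
Let $Z$ be the finite \'etale cover of $\Gm$ whose fibres are the sets
$\E_\lambda-\{0\}$ (respectively $\G_\lambda-\Lambda$). Its degree is
$d=\ell^2-1$ (respectively $d=\ell^3-\ell$), and the sum to be estimated
is $\card Z(\FF_Q)$. By Proposition \ref{prop:mono}, the affine curve $Z$
is geometrically connected. Moreover, the direct image on $\Gm$ of its
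constant sheaf $\QQ_\ell$ is tame at $0$ and has breaks at most $1$ at
$\infty$. Hence $\chi_c(Z)\geq-d$, that is,
$\dim H^1_c(Z,\QQ_\ell)\leq d+1$. By the trace formula and Weil's Riemann
hypothesis for curves,
$$
|\card Z(\FF_Q)-Q|\leq(d+1)\sqrt Q\;,
$$
which gives both estimates.

Suppose now that, for every $\lambda\in\FF_Q^\times$, every fixed vector
of $\E_\lambda$ has a fixed lift. Since Frobenius acts trivially on the
line $\Lambda$, all its $\ell$ lifts are then fixed, so
$n_\G(\lambda)=\ell\,n_\E(\lambda)$. This gives
$\ell\,(Q-\ell^2\sqrt Q\,)\leq Q+\ell^3\sqrt Q$. Hence
$\sqrt Q\leq 2\ell^3/(\ell-1)\leq3\,\ell^2$.
\end{proof}

\medskip
We now return to regulators.

\begin{proof}[Proof of Theorem \ref{theo:odd}]
Let $x=1/t$ and $F(x)=1-(x^Q-x)^2$, so that $D_Q=t^{2Q}F(1/t)$. The
polynomial $F$ has degree $2Q$, satisfies $F(0)=1$, and is coprime to its
derivative $2(x^Q-x)$. Hence $D_Q$ is monic and squarefree of degree $2Q$,
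and $L$ is real quadratic of genus $Q-1$.

Let $C$ be the smooth projective curve over $\FF_Q$ with equation
$y^2=F(x)$, and let $\iota$ be its involution $y\mapsto-y$. The two places
above $v$ are the points $P^\pm=(0,\pm1)$, so $N=\Reg(L)$ is the order of
$[P^+-P^-]$ in $\Pic(C)$. The group $H=\FF_Q\times\{1,\iota\}$ acts on $C$
over $\FF_Q$, the first factor acting by translations of $x$. The quotient
map is $u=x^Q-x$, and it is \'etale over $U$. The fibre
$$
W=u^{-1}(0)=\{(b,\pm1)\;:\;b\in\FF_Q\}
$$
is the $H$-orbit of $P^+$, and it consists of $\FF_Q$-rational points.

Let $\ell\equiv1\bmod p$ be a prime that does not divide $N$. We show that
for every $\lambda\in\FF_Q^\times$, every Frobenius-fixed vector of
$\E_\lambda$ has a fixed lift in $\G_\lambda$. By Theorem
\ref{theo:equid}, this implies that $9\,\ell^4\geq Q$, as required.

\smallskip
{\it The fibres as isotypic components.} Let $\lambda\in\FF_Q^\times$. The
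function $z=\sum_{i=0}^{r-1}(\lambda x)^{p^i}$ on $C$ satisfies
$z^p-z=\lambda u$, and we have $y^2=1-u^2$. Hence $\M_\lambda$ is the
summand of $u_*\Lambda$ on $U$ attached to a character of $H$ that is
non-trivial both on $\iota$ and on $\FF_Q$. The order of $H$ is prime to
$\ell$. Let $e_\lambda\in\Lambda[H]$ be the idempotent of this character;
it commutes with Frobenius. With $C^\circ=u^{-1}(U)$, we get
$$
\E_\lambda=e_\lambda H^1_c(C^\circ,\Lambda)\,,\qquad
\G_\lambda=e_\lambda H^1_c(C^\circ-W,\Lambda)\;.
$$
The points of $C$ above $u=\pm1$ are fixed by $\iota$. The two geometric
points above $u=\infty$ are fixed by the group $\FF_Q$, whose order is
odd. Therefore $e_\lambda H^0(C-C^\circ,\Lambda)=0$, and excision gives
Frobenius-equivariant identifications
$$
\E_\lambda=e_\lambda H^1(C,\Lambda)\,,\qquad
\G_\lambda=e_\lambda H^1_c(C-W,\Lambda)\;,
$$
under which $\G_\lambda\ra\E_\lambda$ is the natural map.

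\smallskip
{\it The differences of points of $W$.} Let $w=hP^+\in W$, with $h\in H$.
The divisors $w+\iota w$ and $P^++P^-$ are fibres of $x$, hence linearly
equivalent. Therefore
$$
2\,[w-P^+]=[w-\iota w]-[P^+-P^-]=h_*[P^+-P^-]-[P^+-P^-]\;,
$$
so that $2N\,[w-P^+]=0$.

\smallskip
{\it Lifting.} Let $\theta\in\E_\lambda$ be fixed by Frobenius. By the
Hochschild-Serre spectral sequence, $\theta$ comes from a class $\theta_0$
in the \'etale cohomology group $H^1(C_{\FF_Q},\Lambda)$ of the curve over
$\FF_Q$. This class is unique up to $H^1(\FF_Q,\Lambda)=\Lambda$, and we
choose it so that its restriction to $P^+$ vanishes. By unramified class
field theory \cite[Chap.~VI]{Ser}, $\theta_0$ defines a homomorphism
$\Pic(C)\ra\Lambda$ whose value on a rational point $w$ is the restriction
$\theta_0|_w\in H^1(\FF_Q,\Lambda)=\Lambda$. As $\ell$ does not divide
$2N$, the previous paragraph gives $\theta_0|_w=0$ for every $w\in W$.

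Let $j:C-W\ra C$ be the inclusion. The exact sequence
$$
H^1(C_{\FF_Q},j_!\Lambda)\ra H^1(C_{\FF_Q},\Lambda)\ra
H^1(W_{\FF_Q},\Lambda)
$$
shows that $\theta_0$ lifts to the first group. Extending scalars to
$\overline{\FF}_p$, we obtain a Frobenius-fixed lift of $\theta$ in
$H^1_c(C-W,\Lambda)$. Its image under $e_\lambda$ is a fixed lift of
$\theta$ in $\G_\lambda$.

\smallskip
This proves the divisibility assertion. The lower bound follows, since by
the prime number theorem in arithmetic progressions the sum of $\log\ell$
over the primes $\ell\equiv1\bmod p$ less than $(Q/9)^{1/4}$ is asymptotic
to $(Q/9)^{1/4}/(p-1)$.
\end{proof}

\section{Frobenius orbits on supersingular curves}
\label{sec:super}

In characteristic $2$, we send the divisor class at infinity to a Jacobian
on which Frobenius acts as an integer. The cyclic group generated by its
image then contains a whole Frobenius orbit of points of a curve, and
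hence many distinct sums of such points. This counting argument adapts the
one of von zur Gathen and Shparlinski for the order of Gauss periods
\cite{GS} (see also \cite{Vol}). The curves belong to the family of van der
Geer and van der Vlugt \cite{GV}, and the map between them is in the spirit
of the Weil descent of Gaudry, Hess and Smart \cite{GHS}.

We keep the notation of Theorem \ref{theo:two}, and we set
$$
Q=2^{k+1}\,,\qquad \gamma=2^k\,,\qquad n=2^k-1\;.
$$
Let $C_0$ be the smooth projective curve over $\FF_2$ with equation
$y^2+y=u^{Q+1}$. It has genus $\gamma$ and a single point $O$ at infinity.
Its hyperelliptic involution $\iota:y\mapsto y+1$ fixes no affine point.

\medskip
\begin{proposition}\label{prop:order}
Let $S\in C_0(\overline{\FF}_2)$ be an affine point such that $u(S)$ has
degree $n$ over $\FF_{Q^2}$. Then the order of $[S-O]$ is odd and at least
$\binom{n+\gamma}{n}$.
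\end{proposition}

\begin{proof}
For $u\in\FF_{Q^2}$, the element $u^{Q+1}$ lies in $\FF_Q$, so its trace
from $\FF_{Q^2}$ to $\FF_2$ is zero. Hence $C_0$ has
$2Q^2+1=Q^2+1+2\gamma Q$ points over $\FF_{Q^2}$, which is the Weil upper
bound. All eigenvalues of the Frobenius $\Phi$ of $\FF_{Q^2}$ on the
Jacobian are thus equal to $-Q$. As $\Phi$ is semisimple, it is the
multiplication by $-Q$.

Some power $\Phi^e$ with $e\geq 1$ fixes $S$, so the order of $[S-O]$
divides the odd integer $(-Q)^e-1$. Moreover, the cyclic group generated
by $[S-O]$ contains the classes $[S_i-O]$, where $S_i=\Phi^iS$ for
$0\leq i<n$. By assumption, the $2n$ points $S_i$ and $\iota S_i$ are
pairwise distinct.

There are $\binom{n+\gamma}{n}$ effective divisors $B$ of degree at most
$\gamma$ supported on the $S_i$. It suffices to check that the classes
$[B-(\deg B)\,O]$ are distinct, which is the usual uniqueness of reduced
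divisors. Suppose that $B$ and $B'$ give the same class. Then
$B+\iota B'-(\deg B+\deg B')\,O$ is the divisor of a function that is
regular away from $O$ and has a pole of order at most $2\gamma$ at $O$.
Write this function as $a(u)+b(u)\,y$ with $a,b$ polynomials. Since $u$
and $y$ have poles of orders $2$ and $2\gamma+1$ at $O$, we have $b=0$.
So the divisor is invariant under $\iota$, that is,
$B+\iota B'=\iota B+B'$. Comparing the parts supported on the $S_i$ gives
$B=B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:two}]
Let $x=1/t$, and let $C$ be the smooth projective curve over $\FF_2$ with
equation $y^2+y=A(x)^{Q+1}$. For polynomials in $x$ over
$\overline{\FF}_2$, write $f\equiv f'$ if $f+f'=h^2+h$ for some polynomial
$h$. Thus $f^2\equiv f$, and every constant is equivalent to $0$.

The polynomial $A^QA$ is a sum of monomials $x^{2^{k+1+a}+2^b}$ with
$0\leq a,b\leq k$, and such a monomial is equivalent to
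$x^{2^{k+1+a-b}+1}$. The largest of these odd exponents is $2^{2k+1}+1$.
It occurs only for $(a,b)=(k,0)$, with coefficient $m_0m_k=1$. Hence $C$
is geometrically irreducible of genus $4^k$. Since $A(0)=0$, the place $v$
splits into the points $P^+=(0,0)$ and $P^-=(0,1)$.

Let $V\subset\overline{\FF}_2$ be the set of roots of
$M(x)=\sum_{i=0}^k m_ix^{2^i}$. It is an additive group, stable under
squaring and under square roots. For $\lambda\in V$, we have
\begin{equation}\label{eq:adjoint}
\lambda A(x)\equiv\Big(\sum_{i=0}^k m_{k-i}\,\lambda^{2^{-i}}\Big)\,x
=M(\lambda)^{2^{-k}}x=0\;.
\end{equation}
Fix $s\in V-\{0\}$. Let $T$ act on $\overline{\FF}_2$ by squaring. The
annihilator of $s$ in $\FF_2[T]$ is generated by the irreducible
polynomial $\sum m_iT^i$. This polynomial is primitive, so $s$ has degree
$n=2^k-1$ over $\FF_2$. Since $k$ is an odd prime, every prime factor of
$n$ is congruent to $1$ modulo $2k$, hence larger than $k+1$. Therefore
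$n$ is coprime to $2(k+1)$, and $s$ also has degree $n$ over $\FF_{Q^2}$.

Applying \eqref{eq:adjoint} to $\lambda=s^{1/Q}+s^Q\in V$, we get
$$
(A+s)^{Q+1}+A^{Q+1}=s\,A^Q+s^QA+s^{Q+1}\equiv(s^{1/Q}+s^Q)\,A\equiv0\;.
$$
So the left hand side equals $h^2+h$ for some $h\in\overline{\FF}_2[x]$,
and
$$
\varphi(x,y)=\big(A(x)+s,\;y+h(x)\big)
$$
defines a non-constant morphism $\varphi:C\ra C_0$ over
$\overline{\FF}_2$. The point $S=\varphi(P^+)$ satisfies $u(S)=s$, and
$\varphi(P^-)=\iota S$. Hence
$$
\varphi_*[P^+-P^-]=[S-\iota S]=2\,[S-O]\;.
$$
By Proposition \ref{prop:order}, this class has the same order as $[S-O]$.
As $\gamma=n+1$ and $n\geq2$, we conclude that
$$
\Reg(L)\geq\binom{2n+1}{n}\geq2^{n+1}=2^{\sqrt{g_L}}\;.\qedhere
$$
\end{proof}

\section{Change of base field}
\label{sec:base}

It remains to pass from the rational function field to an arbitrary pair
$(K,v)$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
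By the Riemann-Roch theorem, there exists $t\in R_v$ such that $v(t)$ is
negative and prime to $p$. Then $K$ is a separable extension of
$\FF_q(t)$, of some degree $d$, and $v$ is the only pole of $t$. Let $L_0$
be one of the real quadratic extensions of $\FF_q(t)$ given by Theorem
\ref{theo:odd} or Theorem \ref{theo:two}, with genus $g_0$ larger than the
genus $g_K$ of $K$. We have $L_0\subset\FF_q((t^{-1}))\subset K_v$. Let
$L=KL_0\subset K_v$.

By the Riemann-Hurwitz formula, $L_0$ does not embed over $\FF_q(t)$ in
$K\overline{\FF}_q$. Hence $L$ is a separable quadratic extension of $K$
with constant field $\FF_q$. The place $v$ splits in $L$, since
$L\subset K_v$. The Riemann-Hurwitz formula and Castelnuovo's inequality
\cite[Theorem 3.11.3]{Sti} give
$$
g_0\leq g_L\leq d\,g_0+2\,g_K+d-1\;.
$$

The non-trivial automorphism of $L$ over $K$ exchanges $w^+$ and $w^-$. It
also exchanges the two poles $P^+$ and $P^-$ of $t$ in $L_0$. So, up to
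relabelling, $w^\pm$ lies above $P^\pm$, with residual degree $\deg v$.
The norm from $L$ to $L_0$ of a fundamental unit of $\OOO_L$ therefore has
divisor $\pm\deg v\,\Reg(L)\,(P^+-P^-)$. Thus
$$
\Reg(L)\geq\frac{\Reg(L_0)}{\deg v}\;.
$$
Since $d$, $g_K$ and $\deg v$ are fixed, the theorem follows by letting
$g_0$ tend to infinity.
\end{proof}

\end{document}
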